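# Moduli spaces of semiorthogonal decompositions: a sharp existence theorem and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmans, Okawa and Ricolfi proved that the semiorthogonal decompositions in a smooth proper family of schemes over an excellent base form an étale algebraic space. We prove this over an arbitrary base for every proper dg category, smooth or not, which satisfies a fibre criterion for perfectness. The criterion is necessary if the statement is to survive adjoining an exceptional object, and representability fails for a dg algebra of rank five. We also prove a converse: over a base with an ample line bundle, every finitely presented étale algebraic space is an open subspace of the moduli space of some smooth projective family. In particular, these moduli spaces need not be schemes.

## 1. Introduction

This paper addresses two questions about moduli spaces of semiorthogonal decompositions: for which proper families they exist, and which spaces occur.

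### 1.1. Context and motivation

Let $f\colon X\to U$ be a smooth proper morphism of schemes, with $U$ quasicompact, semiseparated and excellent. By [BOR, Theorem A], the semiorthogonal decompositions of length $\ell$ in this family are parametrised by an algebraic space $\mathsf{SOD}^\ell_f$, étale over $U$.

That paper conjectures the same statement for smooth proper dg categories [BOR, Conjecture C], and asks for more general bases. It also leaves open whether $\mathsf{SOD}^\ell_f$ is always a scheme [BOR, Remark 1.2(iii)].

### 1.2. Results

Let $R$ be a commutative ring. Let $A$ be a *proper* dg $R$-algebra, that is, one which is perfect as an $R$-complex. For a commutative $R$-algebra $T$, put $A_T=A\otimes^{\mathbf L}_RT$. Call an $A_T$-module *finite* if it is perfect as a $T$-complex.

**Definition 1.1.** The algebra $A$ satisfies the *fibre criterion* if the following holds for every local $R$-algebra $T$, with residue field $k$: a finite $A_T$-module $M$ is perfect as soon as $M\otimes_T^{\mathbf L}k$ is a perfect $A_k$-module.

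This depends only on $\operatorname{Perf}A$ and is stable under base change.

A *proper family* $\mathcal D$ over an algebraic stack $U$ consists of $T$-linear categories $\mathcal D_T$, one for each $\operatorname{Spec}T\to U$, coherently compatible with base change, each equivalent to the perfect modules over a proper dg $T$-algebra. For a $U$-scheme $V$, put $\mathcal D_V=\lim_{\operatorname{Spec}T\to V}\mathcal D_T$.

**Theorem A.** *Let $\mathcal D$ be a proper family over an algebraic stack $U$ such that every $\mathcal D_T$ satisfies the fibre criterion. For $\ell\ge2$ there is an fppf sheaf $\mathsf{SOD}^\ell_{\mathcal D}$ on $U$-schemes with the following properties.*

1. *Its value on a quasicompact quasiseparated $U$-scheme $V$ is the set of $V$-linear semiorthogonal decompositions of $\mathcal D_V$ of length $\ell$.*
2. *The morphism $\mathsf{SOD}^\ell_{\mathcal D}\to U$ is representable by algebraic spaces, étale and quasiseparated.*

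The criterion is automatic for smooth algebras, which is the case conjectured in [BOR]. It also holds for all connective proper dg algebras, for all proper flat schemes of finite presentation, and for proper categories glued from these (Section 4). The next theorem shows that it is the right hypothesis.

**Theorem B.** *For a proper dg $R$-algebra $A$, the following are equivalent.*

1. *$A$ satisfies the fibre criterion.*
2. *For every $R$-algebra $T$ and every proper $T$-linear category of the form $\mathcal C=\langle\operatorname{Perf}A_T,\operatorname{Perf}T\rangle$, the functor $\mathsf{SOD}^2_{\mathcal C}$ is an algebraic space.*

*For every field $k$ there is a dg algebra, free of rank five over $k[t]$, whose functor $\mathsf{SOD}^2$ is not an algebraic space.*

Thus Theorem A covers the largest possible class of proper categories that is closed under base change and adjoining exceptional objects. Its conclusion is also sharp, already in the setting of [BOR].

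**Theorem C.** *Let $U$ be a scheme with an ample line bundle, for example an affine scheme, and let $\ell\geq2$. For an algebraic space $F$ over $U$, the following are equivalent.*

1. *$F$ is étale and of finite presentation over $U$.*
2. *$F$ is isomorphic to a quasicompact open subspace of $\mathsf{SOD}^\ell_f$ for some smooth projective morphism $f\colon X\to U$.*

*One can take $f$ to be a composite of three projective bundles.*

**Corollary D.** *There are smooth projective families $f$ over $\mathbb A^2_{\mathbb C}$, and over $\operatorname{Spec}\mathbb Z$, for which $\mathsf{SOD}^\ell_f$ is not a scheme for any $\ell\ge2$.*

Since the base is arbitrary, we use the following in place of Artin's axioms. It is proved in Section 6.

**Criterion 1.2.** *A functor $S$ from $R$-algebras to sets is an algebraic space, étale over $R$, if it satisfies these conditions.*

- **(S1)** *$S$ is an fppf sheaf.*
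- **(S2)** *$S$ commutes with filtered colimits.*
- **(S3)** *The diagonal of $S$ is representable by open immersions.*
- **(S4)** *$S(T')\to S(T'/I)$ is surjective whenever $I^2=0$.*
- **(S5)** *Let $(T_i\to Q)_i$ be a nonempty, possibly infinite family of local homomorphisms of local $R$-algebras. Assume that they induce isomorphisms onto the residue field $k$ of $Q$, and that all but at most one are surjective. Then an element of $S(k)$ which lifts to every $T_i$ lifts to the fibre product of all the $T_i$ over $Q$.*

**Remark 1.3.**

(i) Smoothness is described as indispensable in [BOR, Remark 1.2(ii)]. The example given there is a decomposition in a proper flat family which becomes trivial on the generic fibre. It exhibits non-separatedness and does not conflict with Theorem A.

(ii) The exceptional object in Theorem B matters. Over a field, every proper dg algebra has a representable functor of decompositions (Remark 6.3).

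(iii) Theorem C produces open subspaces. We do not determine which spaces occur as entire connected components.

### 1.3. Relation to earlier works

Base change for decompositions is due to Kuznetsov [Ku], and descent to Antieau and Elmanto [AE]. We reprove the descent statement we need, since our components are only admissible on one side. Deformations of exceptional collections are treated in [Hu], and infinitesimal deformations of decompositions in [BOR, BLOR]. Fushimi [Fu] obtains lifting results without smoothness, for categories of objects annihilated by powers of an ideal.

We encode a decomposition by the decomposition triangle of a generator, as in [BOR, §6.1]. Condition (S5) is an infinite form of Schlessinger's conditions [Sch], and we use it as products are used in Freyd's adjoint functor theorem. The geometric construction for Theorem C adapts Orlov's realisation of glued categories on projective bundles [Or].

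### 1.4. Structure of the paper

Sections 2 and 3 set up the functor, and Section 4 gives examples of the fibre criterion. Section 5 contains the deformation theory. Theorems A, B and C are proved in Sections 6, 7 and 8.

## 2. Preliminaries

### 2.1. Dg algebras and modules

Categories are enhanced and idempotent complete. Modules are right modules unless stated otherwise. Tensor products of complexes are derived, and subscripts denote base change. If $P$ is perfect, $\operatorname{RHom}(P,M)$ commutes with base change. If $A$ is proper and $M$ is also perfect, it is a perfect complex over the base.

Over a local ring, a complex of finite free modules is *minimal* if its differential vanishes modulo the maximal ideal. By Gaussian elimination, any complex of finite free modules is the sum of a minimal complex and a contractible one. A quasi-isomorphism of bounded minimal complexes is an isomorphism.

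**Lemma 2.1.** *Let $T\to T'$ be faithfully flat of finite presentation, or surjective with square-zero kernel. An $A_T$-module $M$ is perfect if $M_{T'}$ is.*

*Proof.* Consider the complexes $K\in D(T)$ for which $\operatorname{RHom}(M,-\otimes_TK)$ commutes with direct sums. They form a thick subcategory, which by adjunction contains all $T'$-complexes. We must show that it contains $T$. In the square-zero case, $T$ is an extension of two $T'$-modules.

In the flat case put $N=T'/T$, and let $J=N[-1]$ be the fibre of $T\to T'$. The module $N\otimes N$ is flat and countably presented, so it has projective dimension at most one [La, I.3.2]. The composite $J\otimes J\to J\to T$ lies in $\operatorname{Ext}^2(N\otimes N,T)$ and therefore vanishes. So $T$ is a summand of its cone, which is an extension of $J\otimes T'$ and $T'$. ∎

### 2.2. Semiorthogonal decompositions

In $\langle\mathcal A,\mathcal B\rangle$ we have $\operatorname{RHom}(\mathcal B,\mathcal A)=0$. Two decompositions coincide if each component of one is contained in the corresponding component of the other.

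**Lemma 2.2.** *Decompositions $\operatorname{Perf}A=\langle\mathcal A,\mathcal B\rangle$ correspond bijectively to isomorphism classes of triangles*

$$b\longrightarrow A\longrightarrow a,\qquad a,b\in\operatorname{Perf}A,\quad \operatorname{RHom}(b,a)=0,\tag{2.1}$$

*via $\mathcal A=\operatorname{thick}(a)$ and $\mathcal B=\operatorname{thick}(b)$. Here isomorphisms are the identity on $A$. For two decompositions, $\mathcal B\subseteq\mathcal B'$ if and only if $\operatorname{RHom}(b,a')=0$.*

*Proof.* Given (2.1), the two thick subcategories are semiorthogonal. Decomposition triangles with respect to them are therefore unique and functorial where they exist. The objects which have one form a thick subcategory containing $A$, hence all of $\operatorname{Perf}A$. Conversely, the projections of a generator generate the components. The last claim follows from $\mathcal B'={}^\perp\mathcal A'$. ∎

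The same proof applies to ring spectra.

A decomposition $\langle\mathcal A^1,\dots,\mathcal A^\ell\rangle$ is equivalent to $\ell-1$ decompositions of length two whose second components form a chain

$$\mathcal B_1\supseteq\dots\supseteq\mathcal B_{\ell-1},\qquad\mathcal B_i=\langle\mathcal A^{i+1},\dots,\mathcal A^\ell\rangle.\tag{2.2}$$

**Lemma 2.3.** *Let $\mathcal C_\alpha=\langle\mathcal A_\alpha,\mathcal B_\alpha\rangle$ be a diagram of stable categories whose exact transition functors preserve the components. Then $\lim\mathcal C_\alpha=\langle\lim\mathcal A_\alpha,\lim\mathcal B_\alpha\rangle$.*

*Proof.* Mapping spaces commute with limits, which gives semiorthogonality. The category of cofibre sequences $b\to c\to a$ with $b\in\mathcal B_\alpha$ and $a\in\mathcal A_\alpha$ is equivalent to $\mathcal C_\alpha$ via the middle term. Passing to the limit gives decomposition triangles. ∎

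## 3. The sheaf of semiorthogonal decompositions

In this section $A$ is any proper dg $R$-algebra. Let $S(T)$ be the set of decompositions of $\operatorname{Perf}A_T$ of length two. These are automatically $T$-linear, and base change of (2.1) makes $S$ a functor.

**Proposition 3.1.** *The functor $S$ satisfies* (S1), (S2) *and* (S3)*. For two elements of $S(T)$, the condition $\mathcal B\subseteq\mathcal B'$ is represented by a quasicompact open subscheme of $\operatorname{Spec}T$.*

*Proof.* By Lemma 2.2, the required open subscheme is the complement of the support of the perfect complex $\operatorname{RHom}(b,a')$. Applying this in both directions gives (S3).

Let $T=\operatorname{colim}T_i$ be a filtered colimit. Perfect $A_T$-modules and their morphisms descend to some $T_i$ [TV, Lemma 2.10]. A perfect $T_i$-complex which vanishes over $T$ vanishes over some $T_j$. Applied to $\operatorname{RHom}(b,a)$, this gives surjectivity in (S2). Applied to $\operatorname{RHom}(b,a')\oplus\operatorname{RHom}(b',a)$, it gives injectivity.

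The functor $S$ clearly preserves finite products. Let $T^\bullet$ be the Čech nerve of an affine fppf cover of $T$. Flat descent for modules and Lemma 2.1 give $\operatorname{Perf}A_T=\lim\operatorname{Perf}A_{T^\bullet}$. Compatible decompositions therefore descend by Lemma 2.3, uniquely by (S3). This proves (S1). ∎

For a proper family $\mathcal D$ and a $U$-scheme $V$, define $\mathsf{SOD}^\ell_{\mathcal D}(V)$ to be the set of compatible systems of length $\ell$ decompositions of the $\mathcal D_T$, for $\operatorname{Spec}T\to V$. This is an fppf sheaf by Proposition 3.1 and (2.2). When $\mathcal D_T=\operatorname{Perf}X_T$ for a morphism $f\colon X\to U$, we write $\mathsf{SOD}^\ell_f$.

*Proof of Theorem A(1).* For $V$ quasicompact and quasiseparated one has $\mathcal D_V\otimes_{\operatorname{Perf}V}\operatorname{Perf}T\simeq\mathcal D_T$ ([SAG, §§10.2–10.3]; see also [AE, §2.1]). A $V$-linear decomposition of $\mathcal D_V$ thus gives a compatible system by base change [Pe, Lemma 3.15]. A compatible system gives a $V$-linear decomposition by Lemma 2.3. Both composites give componentwise inclusions, so the constructions are mutually inverse. ∎

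## 4. The fibre criterion

**Proposition 4.1.** *A proper dg $R$-algebra $A$ satisfies the fibre criterion in each of the following cases.*

1. *$A$ is smooth.*
2. *$H^i(A)=0$ for $i>0$, or $\bar A=\operatorname{cone}(R\to A)$ has Tor-amplitude in $[2,\infty)$.*
3. *$\operatorname{Perf}A=\operatorname{Perf}X$, with $X$ a proper flat $R$-scheme of finite presentation.*

Every scheme as in (3) arises from a proper algebra, namely the endomorphism algebra of a compact generator [BV, §3.1].

*Proof.* After base change we may assume that $R=T$ is local. Let $M$ be finite with $M_k$ perfect.

(1) The diagonal bimodule lies in the thick subcategory generated by $A\otimes_TA$. Hence $M$ lies in the thick subcategory generated by the perfect module $M\otimes_TA$.

(2) Let $N$ be a finite left module. The bar filtration of $M\otimes_AN$ has perfect quotients $M\otimes_T\bar A^{\otimes n}\otimes_TN[n]$. Their Tor-amplitudes move to $-\infty$ in the first case and to $+\infty$ in the second. Taking iterated cones of minimal models, we represent $M\otimes_AN$ by a K-flat complex of finite free modules. Its fibre $M_k\otimes_{A_k}N_k$ has finite-dimensional total cohomology. Its minimal part is therefore bounded, so $M\otimes_AN$ is perfect over $T$.

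Write $(-)^\vee$ for the $T$-dual. For a finite right module $M'$, it follows that

$$\operatorname{RHom}_A(M,M')=(M\otimes_AM'^\vee)^\vee$$

is perfect over $T$ and commutes with base change to $k$. In particular, $\operatorname{RHom}_A(M,A)$ is a finite left module, and

$$M\otimes_A\operatorname{RHom}_A(M,A)\longrightarrow\operatorname{RHom}_A(M,M)$$

is a map of perfect $T$-complexes. It is an isomorphism over $k$, hence an isomorphism. Writing $M$ as a filtered colimit of perfect modules, we see that its identity factors through one of them. So $M$ is perfect.

(3) View $M$ in $D_{\mathrm{qcoh}}(X)$. Then $R\Gamma(X,E\otimes M)$ is perfect for every perfect $E$. On a separated $T$-scheme of finite presentation, pseudo-coherence of all these complexes implies that $M$ is pseudo-coherent relative to $T$ [SP, *More on Morphisms*, "Characterizing pseudo-coherent complexes, II"]. As $X$ is flat, $M$ is pseudo-coherent.

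Suppose that $M_k$ has Tor-amplitude in $[c,d]$. Every closed point of $X$ lies in the closed fibre, so the minimal free resolution of $M$ there lies in degrees $[c,d]$. Every point specialises to a closed point. Hence $M$ has Tor-amplitude in $[c,d]$ and is perfect. ∎

**Proposition 4.2.** *Let $\mathcal C=\langle\mathcal A,\mathcal B\rangle$ be proper. If $\mathcal A$ and $\mathcal B$ satisfy the fibre criterion, so does $\mathcal C$.*

*Proof.* Work over a local base, and let $M$ be finite with perfect fibre. Take $a,b$ as in (2.1) and put $B=\operatorname{REnd}(b)$. The $B$-module $N=\operatorname{RHom}(b,M)$ is finite. Its fibre corresponds to the projection of $M_k$ to $\mathcal B_k$, so $N$ is perfect by the criterion for $\mathcal B$.

The cone of $N\otimes_Bb\to M$ is then finite with perfect fibre. It is right orthogonal to $b$, so it lies in the localising subcategory generated by $a$, which is the derived category of $\mathcal A$. It is perfect by the criterion for $\mathcal A$. Hence $M$ is perfect. ∎

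## 5. Deformations of semiorthogonal decompositions

### 5.1. Square-zero extensions

**Proposition 5.1.** *For every proper $A$, the functor $S$ satisfies* (S4).

*Proof.* Let $T=T'/I$ with $I^2=0$. By [HA, §7.4.1], there is a pullback of connective $\mathbb E_\infty$-rings

$$T'\simeq T\times_{\widetilde T}T,\qquad\widetilde T=T\oplus I[1],$$

in which both maps $d_0,d_1\colon T\to\widetilde T$ induce the identity on $\pi_0$. For such a square, base change identifies connective $T'$-modules with pairs of connective $T$-modules equipped with an isomorphism over $\widetilde T$. The inverse takes the fibre product [SAG, Theorem 16.2.0.2]. By shifting, the same holds for cohomologically bounded above modules.

Take a triangle (2.1) over $T$. The $\widetilde T$-modules $\operatorname{RHom}(d_0^*b,d_1^*a)$ and $\operatorname{RHom}(d_1^*b,d_0^*a)$ are perfect, and they vanish after base change to $\pi_0\widetilde T=T$. This base change preserves the top nonzero cohomology, so both modules vanish.

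By Lemma 2.2, $d_0^*a$ and $d_1^*a$ are isomorphic under $A_{\widetilde T}$. Call this module $\tilde a$, and form

$$a'=a\times_{\tilde a}a\in D(A_{T'}).$$

The patching theorem, applied to underlying modules, gives $a'_T\cong a$. So $a'$ is perfect by Lemma 2.1.

The two copies of the class in $H^0(a)$ defining $A_T\to a$ agree in $H^0(\tilde a)$. They therefore lift to a map $A_{T'}\to a'$. Let $b'$ be its fibre. The perfect complex $\operatorname{RHom}(b',a')$ vanishes modulo $I$, so it vanishes, and we have the required lift. ∎

### 5.2. Infinite fibre products

This is the only step in the proof of Theorem A which uses the fibre criterion.

**Proposition 5.2.** *If $A$ satisfies the fibre criterion, then $S$ satisfies* (S5).

*Proof.* Choose $i_0$ such that $T_i\to Q$ is surjective for $i\ne i_0$. The fibre product $T$ is local and surjects onto $T_{i_0}$, so its residue field is $k$.

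Let $A_{T_i}\to a_i$ describe the given lifts. By (S3) they induce the same decomposition over $Q$, described by $A_Q\to a_Q$. We obtain maps $\varphi_i\colon a_i\to a_Q$, compatible with the maps from the free modules, which induce isomorphisms $(a_i)_Q\cong a_Q$. Define $a\in D(A_T)$ by the triangle

$$a\longrightarrow a_Q\oplus\prod_ia_i\xrightarrow{\ \delta\ }\prod_ia_Q,\qquad\delta(y,(x_i))=(\varphi_i(x_i)-y)_i.\tag{5.1}$$

We compute its underlying $T$-complex. Represent $a_i$ and $a_Q$ by bounded minimal complexes $F_i$ over $T_i$ and $F_Q$ over $Q$. Represent $\varphi_i$ by chain maps. By minimality, these induce isomorphisms of complexes $F_i\otimes_{T_i}Q\cong F_Q$.

Choose bases of the terms of $F_{i_0}$, map them to $F_Q$, and lift the resulting bases to the other $F_i$. On these models $\delta$ is termwise surjective. The chosen bases exhibit its kernel as a bounded complex $F$ of finite free $T$-modules with $F\otimes_TT_i\cong F_i$.

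Thus $a$ is finite and the maps $a_{T_i}\to a_i$ are isomorphisms. In particular $a_k$ is perfect, so $a$ is perfect by the fibre criterion.

The maps from the free modules give an element of $\ker H^0(\delta)$. By (5.1) it lifts to a map $A_T\to a$, whose base change to $T_i$ is the given map. If $b$ is its fibre, $\operatorname{RHom}(b,a)$ is perfect and vanishes over $k$. Hence it vanishes, and Lemma 2.2 applies. ∎

## 6. Moduli spaces of semiorthogonal decompositions

### 6.1. Proof of Criterion 1.2

Let $S$ be any functor satisfying (S1)–(S5).

**Lemma 6.1.** *For a henselian local $R$-algebra $(O,\mathfrak m,k)$, the map $S(O)\to S(k)$ is bijective.*

*Proof.* Injectivity follows from (S3). Fix $s\in S(k)$. Consider local $O$-algebras $T$ for which $O\to T$ is local and induces an isomorphism of residue fields. Homomorphisms between them are automatically local. Call $T$ *good* if $s$ lifts to $S(T)$. We must show that $O$ is good.

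*Step 1: a good algebra mapping to all others.* Each algebra under consideration is a filtered colimit of algebras of the form

$$P/J,\qquad P=O[x_1,\dots,x_n]_{(\mathfrak m,x_1,\dots,x_n)},\quad J\subsetneq P\text{ finitely generated}.\tag{6.1}$$

By (S2), every good algebra receives a map from a good algebra of this form. The good algebras (6.1) form a set, which is nonempty because $k$ is good. Their fibre product $\Pi$ over $k$ is good by (S5).

Choose a good $B=P/J$ as in (6.1) which maps to $\Pi$. Then $B$ maps to every good algebra.

*Step 2: an endomorphism with zero differential.* Let $\mathfrak n$ be the maximal ideal of $P$, and put

$$Q=P/(\mathfrak mP+\mathfrak n^2)=k[x_1,\dots,x_n]/(x_1,\dots,x_n)^2.$$

The algebra $P/J^2$ is good by (S4), and it surjects onto $Q$. By (S5), its subalgebra $(P/J^2)\times_Qk$ is good, and so receives a map from $B$.

Lift the images of the $x_j$ to elements $g_j\in P$. They lie in $\mathfrak mP+\mathfrak n^2$. The $O$-algebra endomorphism $\gamma$ of $P$ given by $x_j\mapsto g_j$ satisfies $\gamma(J)\subseteq J^2$.

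*Step 3: its fixed point.* Modulo $\mathfrak m$, the equations $x_j-g_j=0$ have the origin as a solution, with identity Jacobian matrix. Hensel's lemma gives an $O$-algebra map $v\colon P\to O$ with $v\gamma=v$. The ideal $v(J)\subseteq\mathfrak m$ is finitely generated, and

$$v(J)=v(\gamma(J))\subseteq v(J)^2.$$

By Nakayama's lemma, $v(J)=0$. So $B$ maps to $O$, and $O$ is good. ∎

**Lemma 6.2.** *Let $\kappa\subseteq\Omega$ be fields over $R$, with $\kappa$ separably closed and $\Omega$ algebraically closed. Then $S(\kappa)\to S(\Omega)$ is surjective.*

*Proof.* Let $\bar\kappa$ be the algebraic closure of $\kappa$ in $\Omega$. By (S2), any $s\in S(\Omega)$ comes from some $s_C\in S(C)$, with $C\subseteq\Omega$ finitely generated over $\bar\kappa$. Choose a $\bar\kappa$-point of $C$. The constant family defined by the fibre of $s_C$ there agrees with $s_C$ at that point. By (S3) they agree at the generic point, so $s$ comes from $\bar\kappa$.

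By (S2), it comes from a finite purely inseparable extension $L/\kappa$. The scheme $\operatorname{Spec}(L\otimes_\kappa L)$ has a single point, at which the two pullbacks agree. They are equal by (S3), and the element descends by (S1). ∎

*Proof of Criterion 1.2.* Let $E$ be the disjoint union of the schemes $\operatorname{Spec}R'$, over isomorphism classes of pairs $(R',e)$ with $R'$ étale over $R$ and $e\in S(R')$. For any $\operatorname{Spec}T\to S$, the product $\operatorname{Spec}T\times_SE$ is open in $\operatorname{Spec}T\times_RE$ by (S3). So $E\to S$ is representable and étale.

A geometric point of $S$ over $\mathfrak p\in\operatorname{Spec}R$ is defined over the separable closure of $\kappa(\mathfrak p)$, by Lemma 6.2. It lifts to the strict henselisation by Lemma 6.1, and to an étale $R$-algebra by (S2). Hence $E\to S$ is surjective. Together with (S1) and (S3), this makes $S$ an algebraic space, étale over $R$. ∎

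**Remark 6.3.** If $R$ is a field, so is its strict henselisation, and only (S1)–(S3) are needed. These hold for every proper dg algebra.

### 6.2. Proof of Theorem A

Part (1) was proved in Section 3. Part (2) is local on $U$, so assume $U=\operatorname{Spec}R$. For $\ell=2$, Propositions 3.1, 5.1 and 5.2 verify Criterion 1.2, and Proposition 3.1 shows that the diagonal is quasicompact. By (2.2) and Proposition 3.1, $\mathsf{SOD}^\ell_{\mathcal D}$ is an open subfunctor of the $(\ell-1)$-fold product of $\mathsf{SOD}^2_{\mathcal D}$ over $U$. ∎

## 7. Necessity of the fibre criterion

### 7.1. Proof of the equivalence in Theorem B

The implication (1)⇒(2) follows from Proposition 4.2 and Theorem A.

Conversely, let $T$ be local and let $M$ be a finite $A_T$-module with $M_k$ perfect. Set

$$\mathcal C=\operatorname{Perf}\begin{pmatrix}A_T&0\\ M&T\end{pmatrix}.\tag{7.1}$$

This proper category is generated by objects $G,E$ with

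$$\operatorname{REnd}(G)=A_T,\quad\operatorname{REnd}(E)=T,\quad\operatorname{RHom}(G,E)=M,\quad\operatorname{RHom}(E,G)=0.$$

Thus $\mathcal C=\langle\mathcal G,\operatorname{thick}(E)\rangle$ with $\mathcal G=\operatorname{thick}(G)\simeq\operatorname{Perf}A_T$. Assuming that $S=\mathsf{SOD}^2_{\mathcal C}$ is an algebraic space, we show that $M$ is perfect.

Since $M_k$ is perfect, $M_k\otimes_{A_k}G_k$ belongs to $\mathcal G_k$. The cone of its evaluation map to $E_k$ is right orthogonal to $G_k$. Lemma 2.2 therefore gives a decomposition $s_0=\langle\mathcal G_k^\perp,\mathcal G_k\rangle$.

By Propositions 3.1 and 5.1, $S$ is locally of finite presentation and formally étale, hence étale. So there are an étale $T$-algebra $T'$, a $T$-algebra map from $T'$ to a field extension $k'$ of $k$, and a decomposition $\langle\mathcal A,\mathcal B\rangle\in S(T')$ which agrees with $s_0$ over $k'$.

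Let $a,b$ be the generators of its components. The perfect complexes $\operatorname{RHom}(G_{T'},a)$ and $\operatorname{RHom}(E_{T'},b)$ vanish over $k'$. After inverting an element of $T'$ which is nonzero in $k'$, they vanish. Then

$$\mathcal G_{T'}\subseteq\mathcal B\subseteq E_{T'}^\perp=\mathcal G_{T'}.$$

Let $E'\in\mathcal G_{T'}$ be the projection of $E_{T'}$ to $\mathcal B$. The module $M_{T'}\cong\operatorname{RHom}(G_{T'},E')$ is perfect. The étale map $\operatorname{Spec}T'\to\operatorname{Spec}T$ hits the closed point, so it is faithfully flat. By Lemma 2.1, $M$ is perfect. ∎

### 7.2. A proper family without a moduli space

The following example completes the proof of Theorem B.

**Example 7.1.** Let $\Lambda=k[\epsilon]/(\epsilon^2)$, with $\epsilon$ in cohomological degree one and zero differential. Put $R=k[t]$ and $A=\Lambda\otimes_kR$. Consider the dg $A$-module

$$M=Rm\oplus Rm\epsilon,\qquad\deg m=0,\quad dm=t\,m\epsilon.$$

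It is finite, and its fibre at $t=0$ is the free module $\Lambda$. We claim that $M_T$ is not perfect for $T=k[[t]]$.

Suppose that it is. Since $M_T[1/t]$ is acyclic, some $t^n$ annihilates the identity of $M_T$ in $D(A_T)$. Hence $M_T$ is a summand of $M_T/t^nM_T$, which is an iterated extension of copies of $\Lambda$. It follows that $M_T$ is perfect as a $\Lambda$-module.

But the inclusion $k\cdot m\epsilon\subset M_T$ is a quasi-isomorphism of $\Lambda$-modules. The module $k$ is not perfect, since the bar complex shows that $k\otimes_\Lambda k$ is infinite-dimensional. This proves the claim.

The triangular algebra in (7.1), formed over $R$, is free of rank $2+2+1=5$. By §7.1, its functor $\mathsf{SOD}^2$ is not an algebraic space over $T$, hence not over $R$. Concretely, $s_0$ lifts to every $k[t]/(t^n)$ but not to $k[[t]]$.

The degree of $\epsilon$ is essential. In every other degree, Proposition 4.1(2) applies.

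## 8. Realising étale algebraic spaces

### 8.1. Two decompositions differing over a prescribed closed set

**Lemma 8.1.** *Let $K=[K^0\to\dots\to K^n]$ be a complex of vector bundles on a scheme $Y$, and let $q\colon\mathbb P^{n+1}_Y\to Y$ be the projection. There is a vector bundle $\mathcal E$ on $\mathbb P^{n+1}_Y$, of rank at least two, with $Rq_*\mathcal E\cong K[-1]$.*

*Proof.* The Koszul complex on the coordinates gives a resolution $Q$ of $\mathcal O$ in which $Q^{-j}$ is a sum of copies of $\mathcal O(-j-1)$, for $0\le j\le n+1$. Put $C=q^*K\otimes Q\simeq q^*K$.

The terms $C^m$ with $m\ge0$ involve only the twists $\mathcal O(-1),\dots,\mathcal O(-n-1)$, so $Rq_*$ kills them. For the stupid truncation we thus have $Rq_*(\sigma^{\le-1}C)\cong K$.

Over every residue field, $C$ is exact in negative degrees. Hence $\sigma^{\le-1}C$ has Tor-amplitude $[-1,-1]$, and equals $\mathcal E_0[1]$ for a vector bundle $\mathcal E_0$. Take $\mathcal E=\mathcal E_0\oplus\mathcal O(-1)^{\oplus2}$. ∎

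**Proposition 8.2.** *Let $Z\subseteq Y$ be the support of $K$, and let $p\colon X=\operatorname{Proj}\operatorname{Sym}\mathcal E\to Y$ be the composite projection. There are sections $s_0,s_1$ of $\mathsf{SOD}^2_p\to Y$ which agree exactly on $Y\setminus Z$.*

*Proof.* Write $\mathcal Hom_p=Rp_*R\mathcal Hom$, and let $L$ be the tautological quotient line bundle. Then

$$Rp_*\mathcal O=\mathcal O_Y,\qquad Rp_*L=K[-1],\qquad Rp_*L^{-1}=0.$$

Let $L'=\operatorname{cone}(p^*Rp_*L\to L)$. We have $Rp_*L'=0$, and consequently

$$\mathcal Hom_p(L',L')\cong\mathcal Hom_p(L,L')\cong\mathcal Hom_p(L,L)\cong\mathcal O_Y.$$

So $L$ and $L'$ are exceptional over $Y$. Their evaluation triangles define decompositions $s_0=\langle L^\perp,L\rangle$ and $s_1=\langle L'^\perp,L'\rangle$ over every affine $Y$-scheme, compatibly with base change.

Over $Y\setminus Z$, the map $L\to L'$ is an isomorphism. At $z\in Z$ we have $R\Gamma(X_z,L'_z)=0$ but $R\Gamma(X_z,L_z)\ne0$. So the two decompositions differ at $z$. ∎

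### 8.2. Proof of Theorem C

Recall that algebraic spaces étale over $U$ are equivalent to sheaves of sets on the small étale site. Injections of sheaves correspond to open immersions, and finitely presented spaces correspond to constructible sheaves.

**Proposition 8.3.** *Let $U$ have an ample line bundle, and let $\pi\colon Z\to U$ be finite and of finite presentation. There are a composite of three projective bundles $f\colon X\to U$ and an open immersion $\pi_*\underline{\{0,1\}}\hookrightarrow\mathsf{SOD}^2_f$.*

*Proof.* A twist of $\pi_*\mathcal O_Z$ is generated by finitely many global sections. This gives a closed immersion $Z\hookrightarrow Y=\mathbb P^m_U$ of finite presentation.

The open set $Y\setminus Z$ is quasicompact and $Y$ has an ample line bundle. So $Z$ is the common zero set of finitely many sections $\mathcal O_Y\to\mathcal M_j$ of line bundles. Let $K$ be the tensor product of these two-term complexes. Its support is $Z$. Take $p\colon X\to Y$ and $s_0,s_1$ from Proposition 8.2, and let $f$ be the composite $X\to Y\to U$.

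Let $V$ be an affine étale $U$-scheme. A section of $\pi_*\underline{\{0,1\}}$ over $V$ is a locally constant function $\chi\colon Z_V\to\{0,1\}$. The open sets

$$Y_V\setminus\chi^{-1}(1)\qquad\text{and}\qquad Y_V\setminus\chi^{-1}(0)$$

cover $Y_V$ and meet in $Y_V\setminus Z_V$. Hence $s_0$ on the first and $s_1$ on the second glue to a section $s_\chi\in\mathsf{SOD}^2_p(Y_V)$. Its fibre at $z\in Z_V$ is that of $s_{\chi(z)}$, so $s_\chi$ determines $\chi$.

By Theorem A(1), $\mathsf{SOD}^2_p(Y_V)$ is the set of $Y_V$-linear decompositions of $\operatorname{Perf}X_V$. This is a subset of $\mathsf{SOD}^2_f(V)$. The inclusion is natural in $V$, because in both functors a base change is the unique decomposition whose components contain the pulled-back components. Thus $\chi\mapsto s_\chi$ is an injection of étale sheaves. ∎

*Proof of Theorem C.* The implication (2)⇒(1) follows from Theorem A.

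For the converse, $F$ is a constructible sheaf on a quasicompact quasiseparated scheme. Every such sheaf embeds in a finite product $\prod_i\pi_{i*}\underline{E_i}$, where the $E_i$ are finite sets and the $\pi_i\colon Z_i\to U$ are finite and of finite presentation [SP, Tag 09Z7].

Embed $E_i$ in $\{0,1\}^{E_i}$, and put $Z=\coprod_i\coprod_{E_i}Z_i$, with structure map $\pi$. Proposition 8.3 gives open immersions

$$F\hookrightarrow\pi_*\underline{\{0,1\}}\hookrightarrow\mathsf{SOD}^2_f\hookrightarrow\mathsf{SOD}^\ell_f,$$

where the last map appends zero components. ∎

### 8.3. Moduli spaces which are not schemes

*Proof of Corollary D.* Let $\pi\colon Z\to U$ be either

$$\mathbb A^1_{\mathbb C}\to\mathbb A^2_{\mathbb C},\quad z\mapsto(z^2,0),\qquad\text{or}\qquad\operatorname{Spec}\mathbb F_4\to\operatorname{Spec}\mathbb Z.$$

By Proposition 8.3, it suffices to show that $F=\pi_*\underline{\{0,1\}}$ is not a scheme.

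The map $F\to U$ is an isomorphism over the dense open set $U\setminus\pi(Z)$. Let $W\subseteq F$ be an affine open. The complement of the diagonal in $W\times_UW$ is étale over $U$ and has empty generic fibre, so it is empty. Hence $W\to U$ is an open immersion. If $F$ were a scheme, $F\to U$ would therefore induce isomorphisms on all residue fields.

At the generic point of $\pi(Z)$, however, the geometric stalk of $F$ is $\{0,1\}^2$, and the Galois group exchanges the two factors. The orbit $\{(0,1),(1,0)\}$ is a point with quadratic residue extension. So $F$ is not a scheme. ∎
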